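\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\F{\mathbb F}
\def\fM{\mathfrak M}
\def\fN{\mathfrak N}
\def\sM{\mathscr M}
\def\cJ{\mathcal J}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\eps{\epsilon}
\def\HS{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}

\title{Positivity of Novikov--Shubin invariants\\ for surface groups and limit groups}
\author{Claude}
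\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every matrix over the complex group algebra of a closed surface group has positive Novikov--Shubin invariant. More generally, if $\Ga$ contains a limit group with finite index and $A$ is a matrix over $\C[\Ga]$, then the spectral measure of $|A|$ gives the interval $(0,\rho]$ mass $O(\rho^\alpha)$ for some $\alpha>0$. This settles the positivity part of the Lott--L\"uck conjecture for these groups. It follows from the proof that the spectral measure of any self-adjoint matrix over $\C[\Ga]$ is H\"older continuous apart from finitely many atoms, and that the Fuglede--Kadison determinant is continuous on matrices of bounded support.

We adapt the support compression argument of Augat, Martin, Shamovich and Tornes to approximate kernels. The main new ingredient is a rank inequality for sums of Hilbert--Schmidt operators that almost commute with pairwise free group elements.
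\end{abstract}

\section{Introduction}

Let $\Ga$ be a countable group and let $\fM$ be the von Neumann algebra generated by the left translations of $\cJ:=\ell^2(\Ga)$. We write $\tau$ for the canonical trace of $\fM$, and also for its non-normalized extension to square matrices. The \emph{spectral density function} and the \emph{Novikov--Shubin invariant} of $A\in\fM^{n\times m}$ are
\[
F_A(\rho):=\tau\big(1_{[0,\rho]}(|A|)\big),\qquad
\alpha(A):=\liminf_{\rho\downarrow0}\frac{\log(F_A(\rho)-F_A(0))}{\log\rho}\in[0,+\infty].
\]
Thus $F_A(0)$ is the Murray--von Neumann dimension of the kernel of $A$, which is the subject of the Atiyah conjecture. The number $\alpha(A)$ measures how quickly approximate kernels shrink to the true kernel. For the boundary matrices of a $\Ga$-covering of a closed manifold it is a homotopy invariant, and it governs the long-time decay of the heat trace on differential forms \cite[Chapter 2]{Luck-book}.

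Lott and L\"uck conjectured that these invariants are always positive, and rational when finite \cite{LL}. The conjecture holds for virtually abelian groups, by work of Lott \cite{Lott} (see also \cite{Luck-Zd}), and for virtually free groups, by work of Sauer \cite{Sauer}. Sauer's proof rests on the algebraicity of Green's functions, a method later extended by Shlyakhtenko and Skoufranis to free variables with algebraic laws \cite{SS}. Positivity does not hold for every group. Grabowski disproved it for certain wreath products \cite{Grab}, and Kotowski and Vir\'ag for lattices in $\mathrm{Sol}$ \cite{KV}. The problem is therefore to decide which groups satisfy it.

To our knowledge, this has remained open for the fundamental group of a closed surface of genus at least two. For a general matrix over such a group, the available estimates are logarithmic. L\"uck proved that $F_A(\rho)-F_A(0)=O(1/|\log\rho|)$ for integer matrices over residually finite groups \cite{Luck-approx}, and Bordenave has recently obtained logarithmic regularity of spectral measures for a wide class of operators on infinite graphs \cite{Bor}. See also the work of Nachmias on regular hyperbolic tilings \cite{Nach}.

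Our main result gives a power bound for surface groups and for all limit groups. A \emph{limit group} is a finitely generated group in which every finite subset is mapped injectively by some homomorphism to a free group. Orientable surface groups are limit groups, and every finitely generated Fuchsian group contains a limit group with finite index.

\begin{thm*}[Theorem \ref{main}]
Suppose that $\Ga$ contains a limit group with finite index. For every $A\in\C[\Ga]^{n\times m}$ there are $K,\alpha>0$ so that
\[
F_A(\rho)-F_A(0)\le K\rho^\alpha;\qquad\rho\ge0.
\]
The constants are uniform on any compact set of matrices with a common finite support on which $F_A(0)$ is constant.
\end{thm*}

For the same groups we obtain H\"older continuity of the density of states away from its atoms (Corollary \ref{holder}). We also answer, for these groups, L\"uck's question \cite{Luck-twist} on the continuity of the Fuglede--Kadison determinant (Corollary \ref{det}). We do not address the rationality part of the conjecture.

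The plan of the proof comes from a theorem of Augat, Martin, Shamovich and Tornes \cite{AMST}, which builds on work of Mai, Speicher and Yin \cite{MSY}. It states that a full matrix of non-commutative analytic functions has no kernel at a tuple $\Xi$ in its domain, provided that $\sum_j[T_j,\Xi_j]=0$ has no non-zero trace-class solutions. Their argument has three steps. One linearizes the matrix and compresses it to the support of its kernel. Finiteness of the von Neumann algebra supplies a co-kernel for the compressed matrix. A kernel vector and a co-kernel vector then produce a solution of the commutator equation, or \emph{cycle}, whose vanishing is incompatible with the choice of support.

There are two obstacles to using this argument here. First, we must treat approximate kernels. Quantitative kernel and co-kernel arguments for scalar polynomials appear in \cite{CharShly,BM}, under hypotheses such as finite free Fisher information, which exclude relations among the generators. We instead work over Robinson's field of asymptotic numbers \cite{LR}, where approximate kernels become exact. Second, a surface group has a relation, and so it has many non-zero cycles of finite rank. Analysis shows that our cycles are close to boundaries of Hilbert--Schmidt chains, but the compression argument needs chains of bounded rank. We bridge this gap using the \emph{soft rank},
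\[
\Psi(T):=\sum_j\min\{1,s_j(T)^2\},
\]
where $s_j(T)$ are the singular values of $T$.

\begin{thm*}[Theorem \ref{rankineq}]
Suppose that any two of $v_1,\dots,v_k\in\Ga$ freely generate a free group. Then, for all Hilbert--Schmidt operators $T_1,\dots,T_k$ on $\cJ$,
\[
\sum_i\Psi(T_i)\le128\,\Psi\Big(\sum_iT_i\Big)+K_k\sum_i\Psi(v_iT_iv_i^{-1}-T_i),
\]
where $K_k$ depends only on $k$.
\end{thm*}

\subsection{Reader's guide}
Section \ref{sec:background} collects facts about spectral density functions, limit groups and cocycles. In Section \ref{sec:nullity} we introduce an asymptotic form of the Atiyah property and verify it for free abelian groups. Section \ref{sec:rank} contains the rank inequality and its consequence for Hilbert--Schmidt chains. Section \ref{sec:cycles} treats the cycles produced by approximate kernels and co-kernels. Section \ref{sec:application} contains the compression argument, the main theorem and its corollaries.

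\section{Background}\label{sec:background}

\subsection{Spectral density functions}

The function $F_A$ is right-continuous, and $F_A(\rho)$ is the largest trace of a projection $p$ with $\|Ap\|\le\rho$; see \cite[Section 2.1]{Luck-book}. For matrices of compatible sizes, this description gives
\begin{equation}\label{F1}
F_A(\rho)\le F_{A'}(\rho+\|A-A'\|),\quad F_A(\rho)\le F_{UA}(\|U\|\rho),\quad F_{AV}(\rho)\le F_A(\rho/\eps)\ \text{ if }V^*V\ge\eps^2.
\end{equation}
If $B_1$ and $B_2$ both have $m$ columns, then intersecting two projections gives
\begin{equation}\label{F2}
F_A(2\rho)\ge F_{B_1}(\rho)+F_{B_2}(\rho)-m;\qquad A=\begin{pmatrix}B_1\\B_2\end{pmatrix}.
\end{equation}
Finiteness of $\fM$ enters through the following consequence of the polar decomposition:
\begin{equation}\label{F3}
F_{A^*}(\rho)=F_A(\rho)+n-m;\qquad A\in\fM^{n\times m}.
\end{equation}
If $A$ is supported on a subgroup, then $F_A$ is the same whether it is computed over the subgroup or over $\Ga$. If $\Ga_0\le\Ga$ has finite index, then a choice of coset representatives turns a matrix $A$ over $\C[\Ga]$ into a larger matrix over $\C[\Ga_0]$. This operation is linear, preserves adjoints, and multiplies $F_A$ by $[\Ga:\Ga_0]$.

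\subsection{Limit groups}

An \emph{iterated centralizer extension}, or ICE group, is a group obtained from a finitely generated free group by finitely many steps of the form
\begin{equation}\label{ice}
G=G'*_{\langle c\rangle}P;\qquad P=\langle c\rangle\times\Z^d,\quad d\ge1,
\end{equation}
where $\langle c\rangle$ is an infinite cyclic, maximal abelian subgroup of $G'$. We use the following known results. Part (i) is due to Kharlampovich and Myasnikov \cite{KM}, and all three parts can be found in \cite{CG}.

\begin{thm}\label{limit}
\begin{enumerate}
\item[(i)] Every limit group embeds in an ICE group.
\item[(ii)] Every ICE group is a limit group.
\item[(iii)] In a limit group, maximal abelian subgroups are malnormal, and any two non-commuting elements freely generate a free group.
\end{enumerate}
\end{thm}

Part (i) is often stated with extensions of arbitrary centralizers. This gives the same class of groups: a non-cyclic centralizer is conjugate to one of the groups $P$ added earlier, and extending it only increases the corresponding $d$; see \cite[Section 1]{Wilton}.

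\begin{defn}
Non-trivial elements $w_1,\dots,w_k$ of a limit group $G$ are \emph{independent} if $w_i$ commutes with $gw_jg^{-1}$, $g\in G$, only when $i=j$ and $g\in\langle w_i\rangle$.
\end{defn}

By malnormality, a generator of an infinite cyclic, maximal abelian subgroup forms an independent family with one member.

\subsection{Hilbert--Schmidt cocycles}\label{ss:cocycles}

Inner products are linear in the second variable, and $\|x\|_2^2:=\tau(x^*x)$. Let $\HS$ be the space of Hilbert--Schmidt operators on $\cJ=L^2(\fM)$. For $x,y\in\fM$, let $x\otimes y$ be the operator $\xi\mapsto\tau(y\xi)x$. This identifies $\HS$ with $L^2(\fN)$, where $\fN:=\fM\,\overline\otimes\,\fM^{\mathrm{op}}$. Left multiplication by $x\otimes y\in\fN$ becomes the map $T\mapsto xTy$.

The group acts on $\HS$ by $\ga\cdot T:=\ga T\ga^{-1}$, so that $\ga\cdot(x\otimes y)=\ga x\otimes y\ga^{-1}$. This representation is a multiple of the regular one. It is given by left multiplication by $\Theta(\ga)$, where $\Theta:\fM\to\fN$ is the normal, trace-preserving embedding with $\Theta(\ga)=\ga\otimes\ga^{-1}$.

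Let $G\le\Ga$ have a finite generating set $\Sigma$. We write $Z^1(G)$ for the space of maps $b:G\to\HS$ with $b(gh)=b(g)+g\cdot b(h)$, and we regard it as a closed subspace of the Hilbert space $\HS^\Sigma$. It contains the coboundaries $g\mapsto g\cdot\xi-\xi$, $\xi\in\HS$. Expanding a fixed $g\in G$ as a word in $\Sigma$ gives
\begin{equation}\label{expand}
\ip{T}{b(g)}=\sum_{s\in\Sigma}\ip{S_s}{b(s)};\qquad b\in Z^1(G),
\end{equation}
where each $S_s$ is a signed sum of translates of $T$, with a number of terms depending only on $g$ and $\Sigma$. Finally, a cocycle on an amalgam $G_1*_CG_2$ is the same thing as a pair of cocycles on $G_1$ and $G_2$ that agree on $C$.

\section{Asymptotic nullity}\label{sec:nullity}

Fix a free ultrafilter $\omega$ on $\N$. A \emph{scale} is a sequence $0<\lambda_\nu\le\frac12$ tending to $0$. Given a scale, a sequence $(x_\nu)$ of complex numbers is \emph{moderate} if, for some $j\in\N$, we have $|x_\nu|\le\lambda_\nu^{-j}$ for $\omega$-almost all $\nu$. It is \emph{negligible} if, for every $j\in\N$, we have $|x_\nu|\le\lambda_\nu^{j}$ for $\omega$-almost all $\nu$. The moderate sequences modulo the negligible ones form a field, $\F$ \cite{LR}. Positive powers of non-negative negligible sequences are negligible, and $(\lambda_\nu^\nu)$ is a strictly positive negligible sequence. We write $x\lessapprox y$ if $\max\{x-y,0\}$ is negligible.

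Let $\sM$ be the algebra of sequences $(x_\nu)$ in $\fM$ with $\|x_\nu\|$ moderate, modulo the ideal of those with $\|x_\nu\|_2$ negligible. It is a $*$-algebra over $\F$ that contains $\F[\Ga]$. We always represent a matrix over $\F[\Ga]$ by lifting its finitely many coefficients, so that two representatives differ negligibly in operator norm. We suppress the index $\nu$. Spectral projections, norms and similar constructions are applied to representatives, term by term.

\begin{defn}
A matrix $A$ over $\F[\Ga]$ has \emph{nullity} $k\in\Z$, written $\nul A=k$, if
\begin{enumerate}
\item[(a)] $k\lessapprox F_A(\rho)$ for some negligible $\rho\ge0$, and
\item[(b)] $F_A(\rho)\lessapprox k$ for every negligible $\rho\ge0$.
\end{enumerate}
The group $\Ga$ has the \emph{asymptotic Atiyah property} if, for every scale, every matrix over $\F[\Ga]$ has a nullity.
\end{defn}

By (\ref{F1}), these conditions do not depend on the representative of $A$. They are also unchanged if $A$ is replaced by $A\oplus I$, or is multiplied on either side by an invertible matrix over $\F[\Ga]$. The asymptotic Atiyah property passes to subgroups.

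\begin{lem}\label{abelian}
The group $\Z^d$ has the asymptotic Atiyah property.
\end{lem}
\begin{proof}
We use a standard sublevel estimate. If a Laurent polynomial $\theta$ has a coefficient of modulus at least $1$, then $\{z\in\mathbb T^d:|\theta(z)|\le\eps\}$ has measure at most $K\eps^a$, where $K,a>0$ depend only on a finite set containing the support of $\theta$. For $d=1$ this follows by factoring $\theta$. For $d>1$, view $\theta$ as a polynomial in the last variable. By induction, one of its coefficients exceeds $\eps^{1/2}$ outside a set of measure $O(\eps^{a/2})$, and the case $d=1$ applies there.

Let $A\in\F[\Z^d]^{n\times m}$ have rank $r$ over the field of fractions. The number $F_A(\rho)$ is the average over $z\in\mathbb T^d$ of the number of eigenvalues of $|A(z)|$ in $[0,\rho]$. All minors of size $r+1$ have negligible coefficients, so $\sup_zs_{r+1}(A(z))$ is negligible. This proves (a) with $k=m-r$. If $r=0$, then (b) is trivial. Otherwise some minor $\theta$ of size $r$ has a non-negligible coefficient, and $|\theta(z)|\le\|A\|^{r-1}s_r(A(z))$. For negligible $\rho$, the set where $s_r(A(z))\le\rho$ therefore has negligible measure. This proves (b).
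\end{proof}

Suppose that $A$ is a matrix over $\F[\Ga]$, that $f$ is a matrix over $\sM$, and that $Af=0$. There is a positive negligible $\rho$ with $\rho^2\ge\|Af\|_2$, and for any such $\rho$,
\begin{equation}\label{cutoff}
f=pf\ \text{ over }\sM;\qquad p:=1_{[0,\rho]}(|A|).
\end{equation}
Indeed, $\|(1-p)f\|_2\le\|Af\|_2/\rho\le\rho$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] If $C\le\Ga$ is trivial or infinite cyclic, then $\sM$ is torsion-free as a left and as a right $\F[C]$-module.
\item[(ii)] Let $e$ be a sequence of projections in $\fM^{m\times m}$. If $e=Vf$ and $Af=0$ over $\sM$, then $\tau(e)\lessapprox F_A(\rho)$ for some negligible $\rho$.
\item[(iii)] If $t\in\sM\otimes_\F\sM$ is represented by operators that are within negligible Hilbert--Schmidt distance of operators of rank at most $K$, then $t$ has tensor rank at most $K$.
\end{enumerate}
\end{lem}
\begin{proof}
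(i) A non-zero $\theta\in\F[C]$ has nullity $0$ by the proof of Lemma \ref{abelian}. If $\theta f=0$, then the projection in (\ref{cutoff}) has negligible trace. It is therefore zero in $\sM$, and $f=0$. Taking adjoints gives the statement for right modules.

(ii) Let $p$ be as in (\ref{cutoff}) and put $x:=Vpf$, so that $\|e-x\|_2$ is negligible. The meet, $e'$, of $e$ with the kernel projection of $x$ has trace at least $\tau(e)-\tau(p)$. Since $(e-x)e'=e'$, we have $\tau(e')\le\|e-x\|_2^2$.

(iii) By bilinearity, $t$ determines its representing operators up to negligible Hilbert--Schmidt error. Write $t=\sum_{i=1}^rx_i\otimes y_i$ with $r$ minimal, so that both families are linearly independent over $\F$. The Gram matrix $(\tau(x_i^*x_j))$ is invertible over $\F$, since a null vector $(a_j)$ would make $\|\sum a_jx_j\|_2$ negligible. Hence the map $\C^r\to\cJ$ with columns $x_i$ is bounded below by a non-negligible sequence. The same holds for the $y_i^*$. It follows that the $r$-th singular value of $\sum x_i\otimes y_i$ is not negligible, and so $r\le K$.
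\end{proof}

\section{Ranks of almost invariant operators}\label{sec:rank}

No scale is involved in this section. By the Eckart--Young theorem,
\begin{equation}\label{psi0}
\Psi(T)=\min_R\big(\rank R+\|T-R\|_\HS^2\big).
\end{equation}
It follows that $\Psi^{1/2}$ is subadditive, that $\Psi(T^*)=\Psi(T)$, and that
\begin{equation}\label{psi1}
\Psi(xTy)\le\max\{1,\|x\|\|y\|\}^2\,\Psi(T),\qquad
\Psi(T)\le\|T\|_\HS^2\le\max\{1,\|T\|\}^2\,\Psi(T).
\end{equation}
The letter $K$ denotes constants that may change from line to line.

\subsection{The rank inequality}

The first lemma uses the resolvent equations of Faddeev \cite{Fad}. Its point is that no bound on the operators is required.

\begin{lem}\label{faddeev}
Let $Z_1,\dots,Z_k\in\HS$ be skew-adjoint and let $Z:=\sum Z_i$. Put $X_i:=Z_i(1+Z_i)^{-1}$ and $X:=Z(1+Z)^{-1}$. Then
\[
\Big\|X-\sum_iX_i\Big\|_\HS^2\le K_k\sum_{i\ne j}\|X_iX_j\|_\HS^2.
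\]
\end{lem}
\begin{proof}
Let $\sigma$ denote the sum on the right, and put $Y_i:=Z_i(1+Z)^{-1}$. Multiplying the identity $(1+Z_i)(1+Z)^{-1}=1-\sum_{j\ne i}Y_j$ by $X_i$ gives
\[
Y_i+\sum_{j\ne i}X_iY_j=X_i.
\]
Let $\mathbf X$ be the column with entries $X_i$, and let $W$ be the column with entries $Y_i-X_i$. Let $L$ be the $k\times k$ operator matrix with zero diagonal and $L_{ij}=X_i$ for $i\ne j$. Then $(1+L)W=-L\mathbf X$, so that
\[
(1-L^2)W=-(1-L)L\mathbf X.
\]
The $X_i$ are contractions, and the entries of $L^2$ and $L\mathbf X$ are sums of products $X_iX_j$ with $i\ne j$. Hence $\|L^2\|_\HS^2$ and $\|(1-L)L\mathbf X\|_\HS^2$ are at most $K_k\sigma$. Write $L^2=E_1+E_2$, where $\|E_2\|\le\frac12$ and $\rank E_1\le4\|L^2\|_\HS^2$. Then
\[
W=(1-E_2)^{-1}E_1W-(1-E_2)^{-1}(1-L)L\mathbf X,
\]
and (\ref{psi0}) gives $\Psi(W)\le K_k\sigma$. The sum of the entries of $W$ is $X-\sum X_i$, which has operator norm at most $k+1$. The claim follows from (\ref{psi1}).
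\end{proof}

The second lemma is a form of Powers' averaging argument \cite{Powers}.

\begin{lem}\label{powers}
For every $\eta>0$ there is a constant $K_\eta$ with the following property. If $v,v'\in\Ga$ freely generate a free group and $T,T'\in\HS$, then
\[
|\ip{T}{T'}|\le\eta\big(\|T\|_\HS^2+\|T'\|_\HS^2\big)+K_\eta\big(\|v\cdot T-T\|_\HS^2+\|v'\cdot T'-T'\|_\HS^2\big).
\]
\end{lem}
\begin{proof}
Let $a:=\frac1n\sum_{l=1}^nv^l$, and define $a'$ in the same way from $v'$. In $\ell^2(\langle v,v'\rangle)$, let $Q$ be the projection onto the reduced words that begin with a non-zero power of $v'$. The operators $v^lQ$ have pairwise orthogonal ranges, and so do the operators $(v')^l(1-Q)$. Hence
\[
\|a(a')^*\|\le\|aQ\|+\|a'(1-Q)\|\le2n^{-1/2}.
\]
The same bound holds on $\HS$, which is a multiple of the regular representation. Also $\|T-a^*\cdot T\|_\HS\le n\|v\cdot T-T\|_\HS$, and similarly for $T'$. Therefore
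\[
|\ip T{T'}|\le2n^{-1/2}\|T\|_\HS\|T'\|_\HS+n\|v\cdot T-T\|_\HS\|T'\|_\HS+n\|T\|_\HS\|v'\cdot T'-T'\|_\HS.
\]
Choose $n$ large and apply the arithmetic--geometric mean inequality.
\end{proof}

\begin{thm}\label{rankineq}
Suppose that any two of $v_1,\dots,v_k\in\Ga$ freely generate a free group. Then, for all $T_1,\dots,T_k\in\HS$,
\[
\sum_i\Psi(T_i)\le128\,\Psi\Big(\sum_iT_i\Big)+K_k\sum_i\Psi(v_i\cdot T_i-T_i).
\]
\end{thm}
\begin{proof}
First suppose that $T_i=Z_i$ is skew-adjoint, and use the notation of Lemma \ref{faddeev}. Put
\[
N:=\sum_i\|X_i\|_\HS^2,\qquad D:=\sum_i\Psi(v_i\cdot Z_i-Z_i).
\]
By functional calculus, $\frac12\Psi(Z_i)\le\|X_i\|_\HS^2\le\Psi(Z_i)$ and $\|X\|_\HS^2\le\Psi(Z)$. The operator
\[
v_i\cdot X_i-X_i=(1+Z_i)^{-1}(v_i\cdot Z_i-Z_i)(1+v_i\cdot Z_i)^{-1}
\]
has norm at most $2$. By (\ref{psi1}), its squared Hilbert--Schmidt norm is at most $4D$. Consequently $\|v_i\cdot|X_i|^2-|X_i|^2\|_\HS^2\le16D$. Since the $X_i$ are normal contractions, $\||X_i|^2\|_\HS\le\|X_i\|_\HS$ and $\|X_iX_j\|_\HS^2=\ip{|X_i|^2}{|X_j|^2}$. Lemmas \ref{faddeev} and \ref{powers} now give
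\[
N\le\Big\|\sum_iX_i\Big\|_\HS^2+\sum_{i\ne j}|\ip{X_i}{X_j}|\le2\Psi(Z)+K_k(\eta N+K_\eta D).
\]
Choosing $\eta$ with $K_k\eta\le\frac12$, we obtain $\sum\Psi(Z_i)\le2N\le8\Psi(Z)+K_kD$.

In general, write $T=T'+\mathrm iT''$, where $T':=(T-T^*)/2$ and $T'':=(T+T^*)/2\mathrm i$ are skew-adjoint. The maps $T\mapsto T'$ and $T\mapsto T''$ are additive and commute with the action of $\Ga$. Each increases $\Psi$ by a factor of at most $4$, and $\Psi(T)\le2\Psi(T')+2\Psi(T'')$. Applying the skew-adjoint case twice proves the theorem.
\end{proof}

\subsection{Chains along independent elements}

We next bound the soft rank of a chain along independent elements by that of any chain which pairs in the same way with all cocycles. The proof depends on the fact that the constant $128$ does not grow with $k$.

\begin{thm}\label{rigid}
Let $G\le\Ga$ be an ICE group with finite generating set $\Sigma$, and let $w_1,\dots,w_k\in G$ be independent. There is a constant $K$ with the following property. If $T_i,S_s\in\HS$ obey
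\begin{equation}\label{homologous}
\sum_{i=1}^k\ip{T_i}{b(w_i)}=\sum_{s\in\Sigma}\ip{S_s}{b(s)}\qquad\text{for all }b\in Z^1(G),
\end{equation}
then
\[
\sum_i\Psi(T_i)\le K\cE;\qquad\cE:=\sum_s\Psi(S_s)+\sum_i\Psi(w_i\cdot T_i-T_i).
\]
\end{thm}
\begin{proof}
By (\ref{expand}), the choice of $\Sigma$ does not matter. We may also replace the $w_i$ by conjugates. Indeed,
\[
\ip{T}{b(gwg^{-1})}=\ip{g^{-1}\cdot T}{b(w)}+\ip{T-(gw^{-1}g^{-1})\cdot T}{b(g)},
\]
and moving the last term to the right side of (\ref{homologous}) increases $\cE$ by at most a constant factor.

We will use Theorem \ref{rankineq} as follows. If $T=\pm g^{-1}\cdot T_i$ and $v=g^{-1}w_ig$, then $\Psi(v\cdot T-T)\le\cE$. By independence, distinct pairs $(i,\langle w_i\rangle g)$ give non-commuting elements $v$, and these are pairwise free by Theorem \ref{limit}. So the rank inequality applies to any signed sum of translates $g^{-1}\cdot T_i$ in which these pairs are distinct.

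We induct on the number of steps (\ref{ice}). Suppose first that $G$ is free on $\Sigma$, and take the $w_i$ cyclically reduced. The values $b(s)$ are arbitrary, so (\ref{homologous}) says that
\[
S_s=\sum_i\sum_g\pm\,g^{-1}\cdot T_i.
\]
Here $(g,gs)$ runs over the edges labelled $s$ on the path from $1$ to $w_i$ in the Cayley tree. This path is a fundamental domain for $\langle w_i\rangle$ on its axis, so the cosets $\langle w_i\rangle g$ are distinct. Every $T_i$ occurs for some $s$, and Theorem \ref{rankineq} proves the claim.

Now let $G=G'*_{\langle c\rangle}P$ be as in (\ref{ice}), with $\Sigma\subseteq G'\cup P$. Since $P$ is abelian and not cyclic, independence prevents any $w_i$ from being conjugate into $P$. After conjugating, we can split the indices into two sets. For $i\in I_0$ we have $w_i\in G'$. For $i\in I_1$ we have
\[
w_i=g_1a_1\cdots g_ra_r;\qquad g_l\in G'\setminus\langle c\rangle,\quad a_l\in P\setminus\langle c\rangle,\quad r=r(i)\ge1.
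\]
The family consisting of $c$ and the $w_i$, $i\in I_0$, is independent in $G'$. Indeed, if $w_i$ commuted with a conjugate of $c$ in $G'$, then it would be conjugate into $\langle c\rangle\le P$. Put $\cH:=\sum_{i\in I_1}\Psi(T_i)$.

Consider the bounded operator
\[
\partial:Z^1(G')\oplus\HS\to\HS,\qquad\partial(b',\xi):=b'(c)-c\cdot\xi+\xi.
\]
An element of its kernel defines a cocycle on $G$ that equals $b'$ on $G'$ and the coboundary of $\xi$ on $P$. Substituting this cocycle in (\ref{homologous}) and expanding, we find that a functional of the form
\begin{equation}\label{functional}
(b',\xi)\mapsto\sum_{i\in I_0}\ip{T_i}{b'(w_i)}+\sum_{s\in\Sigma'}\ip{S'_s}{b'(s)}+\ip J\xi
\end{equation}
vanishes on the kernel of $\partial$. Here $\Sigma'$ is a fixed finite generating set of $G'$, $\sum\Psi(S'_s)\le K(\cE+\cH)$, and
\[
J=J_0+\sum_{i\in I_1}\sum_h\pm\,h^{-1}\cdot T_i;\qquad\Psi(J_0)\le K\cE,
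\]
where $h$ runs over the $2r$ prefixes $g_1,\ g_1a_1,\ \dots,\ g_1a_1\cdots g_ra_r$ of $w_i$.

The orthogonal complement of the kernel of $\partial$ is the closure of the range of $\partial^*$. So, given $\eps>0$, there is $T'\in\HS$ such that (\ref{functional}) is within $\eps$ of $\ip{T'}{\partial(\,\cdot\,)}$ in norm. Comparing the components in $\xi$ gives
\begin{equation}\label{flux}
\|J-(T'-c^{-1}\cdot T')\|_\HS\le\eps.
\end{equation}
In particular, $\Psi(c\cdot T'-T')\le K(\cE+\cH+\eps^2)$. Comparing the components in $b'$ gives an identity of the form (\ref{homologous}) on $G'$, with $T_i$ attached to $w_i$ for $i\in I_0$ and $-T'$ attached to $c$. By induction,
\begin{equation}\label{lower}
\Psi(T')+\sum_{i\in I_0}\Psi(T_i)\le K_1(\cE+\cH+\eps^2).
\end{equation}

It remains to bound $\cH$. Fix $R\in\N$ and sum the translates of (\ref{flux}) by $c^{-l}$, $0\le l<R$. The terms in $T'$ telescope to $T'-c^{-R}\cdot T'$, and hence
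\begin{equation}\label{telescope}
\Psi\Big(\sum_{l=0}^{R-1}\sum_{i\in I_1}\sum_h\pm\,(hc^l)^{-1}\cdot T_i\Big)\le8\Psi(T')+K_R(\cE+\eps^2).
\end{equation}
For fixed $i$, the cosets $h\langle c\rangle$ are $2r$ consecutive edges on the axis of $w_i$ in the Bass--Serre tree, and $w_i$ translates this axis by $2r$. Since $c$ has infinite order, the cosets $\langle w_i\rangle hc^l$ are distinct. Theorem \ref{rankineq} therefore applies to the sum in (\ref{telescope}), in which each $T_i$, $i\in I_1$, occurs at least $2R$ times. Together with (\ref{lower}), it gives
\[
2R\,\cH\le1024K_1\cH+K_R(\cE+\eps^2).
\]
Choose $R\ge1024K_1$. Then $\cH\le K(\cE+\eps^2)$. Substituting this in (\ref{lower}) and letting $\eps\to0$ completes the proof.
\end{proof}

\section{Approximate kernels and cycles}\label{sec:cycles}

Fix a scale. The operators $T_\ga$ below are the group versions of those in \cite[Section 3]{MSY} and \cite[Lemma 5.1]{AMST}. The relation between finite-rank cycles and $\ell^2$-cocycles goes back to \cite{CS,MinShly}, and the derivations in the proof are the usual ones associated with cocycles, as in \cite{Peterson}.

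\begin{lem}\label{cycle}
Let $\Sigma$ be a finite generating set of $\Ga$, and let $A=\sum_{\ga\in\Sigma}A_\ga\ga$ with $A_\ga\in\F^{n\times m}$. Suppose that $f\in\sM^{m\times1}$ and $g\in\sM^{1\times n}$ obey $Af=0$ and $gA=0$. Define
\[
T_\ga:=\sum_{i,j}(A_\ga)_{ij}\,\ga f_j\otimes g_i.
\]
Then the functional $b\mapsto\sum_\ga\ip{T_\ga}{b(\ga)}$ on $Z^1(\Ga)$ has negligible norm.
\end{lem}
\begin{proof}
A tuple indexed by $\Sigma$ extends to a cocycle if and only if it is annihilated by the row of Fox derivatives of every relator. Let $\Pi\in\fM^{\Sigma\times\Sigma}$ be the meet of the kernel projections of these rows. Then $\Theta(\Pi)$ is the projection of $\HS^\Sigma$ onto $Z^1(\Ga)$, and the norm in question is $\|\Theta(\Pi)T\|$, where $T=(T_\ga)$. Each column of $\Pi$ extends to a cocycle $\beta:\Ga\to\fM$ for the left multiplication action. Taking adjoints in $\fN$, it suffices to show that $\sum_\ga T_\ga^*\,\Theta(\beta(\ga))$ has negligible norm in $L^2(\fN)$ for each of these finitely many $\beta$.

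As an element of $\HS$, $\Theta(\beta(\ga))$ is the diagonal operator whose entries are the Fourier coefficients of $\beta(\ga)$. Let $\delta(\ga)$ be this diagonal operator multiplied on the right by $\ga$. Then $\delta$ extends linearly to a derivation $\C[\Ga]\to\HS$, and the operators $\delta(\ga)$ are pairwise orthogonal. Moreover $\delta(\ga)\in\fN$, so that
\begin{equation}\label{bounded}
\|x\,\delta(\ga)\,y\|_\HS\le\|x\|_2\|y\|_2\|\beta(\ga)\|;\qquad x,y\in\fM.
\end{equation}
We apply $\delta$ to matrices entrywise. Since $\delta(\ga^{-1})=-\ga^{-1}\delta(\ga)\ga^{-1}$, the element that we have to estimate is the operator $-f^*\delta(A^*)g^*$.

Let $H:=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. Left and right multiplication by $H$ are commuting self-adjoint operators on the Hilbert--Schmidt class of $\cJ^{n+m}$. Let $\mu$ be their joint spectral measure at the vector $\delta(H)$. For a real polynomial $\phi$, the Leibniz rule gives
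\[
\iint\frac{\phi(x)-\phi(y)}{x-y}\,d\mu(x,y)=\ip{\delta(H)}{\delta(\phi(H))}.
\]
By orthogonality, the right side involves only the Fourier coefficients of $\phi(H)$ on $\Sigma\cup\Sigma^{-1}$. It is therefore at most $M\|\phi(H)\|$, where $M$ is moderate and independent of $\phi$. The resulting bound on the integral extends to $C^1$ functions by approximation. Take $\phi(x)=\arctan(x/\rho)$. Its difference quotient is non-negative, and is at least $1/(2\rho)$ on $[-\rho,\rho]^2$. Hence
\[
\|p\,\delta(A^*)\,q\|_\HS^2\le\mu([-\rho,\rho]^2)\le\pi M\rho;\qquad p:=1_{[0,\rho]}(|A|),\quad q:=1_{[0,\rho]}(|A^*|).
\]
By (\ref{cutoff}), there is a positive negligible $\rho$ for which $f=pf$ and $g=gq$ over $\sM$. By (\ref{bounded}), the operator $f^*\delta(A^*)g^*$ then differs negligibly from $f^*p\,\delta(A^*)\,qg^*$. The latter has negligible Hilbert--Schmidt norm, because $\|f\|$ and $\|g\|$ are moderate.
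\end{proof}

\begin{defn}
An amalgam $\Ga=G_1*_CG_2$ of finitely generated groups is \emph{admissible} if either $C$ is trivial, or $G_1$ is an ICE group and $C=\langle w\rangle$ is an infinite cyclic, maximal abelian subgroup of $G_1$.
\end{defn}

The next proposition takes the place of the vanishing theorem for compressed pencils in \cite[Section 5]{AMST}. It says that if the kernel has full support over the edge group, then the co-kernel splits along the amalgam.

\begin{prop}\label{split}
Let $\Ga=G_1*_CG_2$ be admissible, and let $B_i\in\F[G_i]^{n_i\times r}$ for $i=1,2$. Suppose that $f\in\sM^{r\times m}$ obeys $B_1f=0$ and $B_2f=0$, and that the rows of $f$ are left linearly independent over $\F[C]$. If $g_i\in\sM^{1\times n_i}$ obey $g_1B_1+g_2B_2=0$, then $g_1B_1=g_2B_2=0$.
\end{prop}
\begin{proof}
Put $h:=g_1B_1$. Choose finite generating sets $\Sigma_i$ of $G_i$ that contain the supports of the $B_i$. Fix a column, $u$, of $f$, and define
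\[
T_\ga:=\sum_{i,j}(B_{1,\ga})_{ij}\,\ga u_j\otimes(g_1)_i\quad(\ga\in\Sigma_1),\qquad J:=\sum_ju_j\otimes h_j.
\]
Each $T_\ga$ has rank at most $r$. Up to negligible errors, $\sum T_\ga=\sum_i(B_1u)_i\otimes(g_1)_i=0$ and $\sum\ga^{-1}\cdot T_\ga=J$. Thus
\begin{equation}\label{boundary}
\Big\|J-\sum_\ga(\ga^{-1}\cdot T_\ga-T_\ga)\Big\|_\HS\quad\text{is negligible.}
\end{equation}
Let $\Lambda(b):=\sum_\ga\ip{T_\ga}{b(\ga)}$ for $b\in Z^1(G_1)$. A cocycle on $G_1$ that vanishes on $C$ extends to a cocycle on $\Ga$ that vanishes on $G_2$. Apply Lemma \ref{cycle} to the matrix $\binom{B_1}{B_2}$, the column $u$ and the row $(g_1,g_2)$. We obtain a positive negligible $\eps$ with
\begin{equation}\label{small}
|\Lambda(b)|\le\eps\|b\|\qquad\text{whenever }b\in Z^1(G_1)\text{ vanishes on }C.
\end{equation}

Suppose first that $C$ is trivial. Applying (\ref{small}) to coboundaries and using (\ref{boundary}) shows that $\|J\|_\HS$ is negligible. By Lemma \ref{basic}(iii), $\sum u_j\otimes h_j=0$ in $\sM\otimes_\F\sM$. This holds for every column of $f$. Hence $\sum f_j\otimes h_j=0$ in $\sM^{1\times m}\otimes_\F\sM$, where $f_j$ are the rows of $f$. These rows are linearly independent, so $h=0$.

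Now let $C=\langle w\rangle$. By (\ref{small}), $\Lambda$ is within $\eps$ of the closure of the set of functionals $b\mapsto\ip{T'}{b(w)}$, $T'\in\HS$. So there are $T',E_\ga\in\HS$ with $\|E_\ga\|_\HS\le2\eps$ and
\begin{equation}\label{fill}
\ip{T'}{b(w)}=\sum_\ga\ip{T_\ga+E_\ga}{b(\ga)};\qquad b\in Z^1(G_1).
\end{equation}
We need no bound on the norm of $T'$. Evaluating (\ref{fill}) on coboundaries gives
\begin{equation}\label{comm}
w^{-1}\cdot T'-T'=\sum_\ga\big(\ga^{-1}\cdot(T_\ga+E_\ga)-(T_\ga+E_\ga)\big).
\end{equation}
Divide (\ref{fill}) and (\ref{comm}) by $\eps$. We have $\Psi((T_\ga+E_\ga)/\eps)\le r+4$, and so (\ref{comm}) bounds $\Psi((w\cdot T'-T')/\eps)$ by a constant. Theorem \ref{rigid} now gives $\Psi(T'/\eps)\le K$, where $K$ does not depend on the index $\nu$. By (\ref{psi0}), $T'$ is within Hilbert--Schmidt distance $\sqrt K\eps$ of an operator of rank at most $K$.

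Fix $R\in\N$. By (\ref{boundary}) and (\ref{comm}), the operator $\sum_{l=1}^Rw^l\cdot J$ differs negligibly from $T'-w^R\cdot T'$. By Lemma \ref{basic}(iii), the tensor $\sum_{l,j}w^lu_j\otimes h_jw^{-l}$ has rank at most $2K$. Combining the $m$ columns of $f$, we see that
\[
\sum_{l=1}^R\sum_{j=1}^rw^lf_j\otimes h_jw^{-l}\in\sM^{1\times m}\otimes_\F\sM
\]
has rank at most $2mK$. The rows $w^lf_j$ are linearly independent over $\F$, so this rank is the dimension of the span of the elements $h_jw^{-l}$. If some $h_j$ were non-zero, that dimension would be at least $R$, by Lemma \ref{basic}(i). Taking $R>2mK$, we conclude that $h=0$.
\end{proof}

\section{Application to limit groups}\label{sec:application}

We can now carry out the compression argument.

\begin{thm}\label{amalgam}
Let $\Ga=G_1*_CG_2$ be admissible. If $G_1$ and $G_2$ have the asymptotic Atiyah property, then so does $\Ga$.
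\end{thm}
\begin{proof}
Fix a scale and a matrix $A$ over $\F[\Ga]$. We first linearize, by Higman's method \cite{Higman}. After adjoining a diagonal entry $1$, elementary row and column operations replace an entry $x+yz$ by the block $\left(\begin{smallmatrix}x&y\\-z&1\end{smallmatrix}\right)$. Repeating this, we reach a matrix $A_1+A_2$ with $A_i$ over $\F[G_i]$. Further elementary operations turn $(A_1+A_2)\oplus I$ into $\left(\begin{smallmatrix}A_1&I\\A_2&-I\end{smallmatrix}\right)$. We may therefore assume that
\[
A=\begin{pmatrix}B_1\\B_2\end{pmatrix}\in\F[\Ga]^{n\times m},\qquad\text{with $B_i$ a matrix over }\F[G_i].
\]
For every left-invertible $V\in\F[C]^{m\times r}$, $0\le r\le m$, define the integer
\[
k(V):=\nul(B_1V)+\nul(B_2V)-r,
\]
which is read as $0$ when $r=0$. Let $k$ be the largest of these integers. We claim that $\nul A=k$.

A representative of $V$ is bounded below by a non-negligible sequence, since $V$ has a left inverse. Applying (\ref{F2}) to $AV$, and then (\ref{F1}), gives $k(V)\lessapprox F_A(\rho)$ for some negligible $\rho$. This proves condition (a).

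To prove (b), let $\rho$ be negligible and put $p:=1_{[0,\rho]}(|A|)$, so that $Ap=0$ over $\sM$. If $p=0$ over $\sM$, then $F_A(\rho)$ is negligible and we are done. Otherwise, consider the left $\F[C]$-module generated by the rows of $p$. It is torsion-free by Lemma \ref{basic}(i), and $\F[C]$ is a principal ideal domain, so it is free of some rank $r\le m$. Let the rows of $f\in\sM^{r\times m}$ be a basis. Then $p=Vf$ and $f=Up$ for matrices $U,V$ over $\F[C]$, and independence of the rows of $f$ forces $UV=I$. The matrix $AV$ is the compression of $A$ to the support of $p$.

Since $AVf=0$, Lemma \ref{basic}(ii) gives a negligible $\rho'$ with $\tau(p)\lessapprox F_{AV}(\rho')$. Put $q:=1_{[0,\rho']}(|(AV)^*|)$. By (\ref{F3}),
\begin{equation}\label{count1}
\tau(p)\lessapprox\tau(q)+r-n.
\end{equation}
Every row $(g_1,g_2)$ of $q$ obeys $g_1B_1V+g_2B_2V=0$ over $\sM$. Proposition \ref{split} shows that both terms vanish. In other words, $qB=0$, where $B:=B_1V\oplus B_2V$ has size $n\times2r$. Apply Lemma \ref{basic}(ii) to the equation $B^*q=0$, and use (\ref{F3}) again. For some negligible $\rho''$ we get
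\begin{equation}\label{count2}
\tau(q)\lessapprox F_{B^*}(\rho'')=F_B(\rho'')+n-2r\lessapprox\nul(B_1V)+\nul(B_2V)+n-2r.
\end{equation}
Together, (\ref{count1}) and (\ref{count2}) give $F_A(\rho)=\tau(p)\lessapprox k(V)\le k$.
\end{proof}

\begin{cor}\label{aap}
Every limit group has the asymptotic Atiyah property.
\end{cor}
\begin{proof}
Finitely generated free groups have the property by Lemma \ref{abelian} and Theorem \ref{amalgam} with $C$ trivial. Each step (\ref{ice}) is an admissible amalgam with a free abelian group, so ICE groups have it. Now apply Theorem \ref{limit}(i).
\end{proof}

For a constant sequence $A$, the nullity must be $F_A(0)$, by right-continuity. In particular, $F_A(0)$ is an integer for every matrix over the group algebra of a limit group. This is a known case of the strong Atiyah conjecture; see \cite{JL}. The additional information in Corollary \ref{aap} is the rate of convergence.

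\begin{thm}\label{main}
Suppose that $\Ga$ contains a limit group with finite index. Let $\mathcal K\subseteq\C[\Ga]^{n\times m}$ be a compact set of matrices, all supported in one finite subset of $\Ga$, on which $F_A(0)$ is constant. Then there are $K,\alpha>0$ so that
\[
F_A(\rho)-F_A(0)\le K\rho^\alpha;\qquad A\in\mathcal K,\quad\rho\ge0.
\]
In particular, $\alpha(A)>0$ for every matrix $A$ over $\C[\Ga]$, and all Novikov--Shubin invariants of a $\Ga$-covering of a finite CW complex or a closed manifold are positive.
\end{thm}
\begin{proof}
Restricting to the subgroup of finite index, we may assume that $\Ga$ is a limit group. Let $k_0$ be the common value of $F_A(0)$, and suppose that no such constants exist. Since $F_A\le m$, for every $\nu$ there are $A_\nu\in\mathcal K$ and $0<\rho_\nu\le(\nu+1)^{-\nu}$ with
\begin{equation}\label{contra}
F_{A_\nu}(\rho_\nu)-k_0>\lambda_\nu:=\rho_\nu^{1/\nu}.
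\end{equation}
Use $(\lambda_\nu)$ as the scale. Then $(\rho_\nu)$ is negligible, and $(A_\nu)$ defines a matrix over $\F[\Ga]$. By Corollary \ref{aap}, there are an integer $k$ and a negligible $\rho'\ge\rho$ for which $F_{A_\nu}(\rho'_\nu)-k$ is negligible. Let $A:=\lim_\omega A_\nu\in\mathcal K$. By (\ref{F1}),
\[
k_0\le F_{A_\nu}(\rho'_\nu)\le F_A(\rho'_\nu+\|A_\nu-A\|),
\]
and the right side tends to $k_0$ along $\omega$. Hence $k=k_0$, and the left side of (\ref{contra}) is negligible. This is impossible, since $(\lambda_\nu)$ is not negligible.

The last assertions follow by taking $\mathcal K$ to be a single matrix, and then a cellular boundary matrix. For manifolds, the cellular and analytic invariants agree \cite[Chapter 2]{Luck-book}.
\end{proof}

\begin{cor}\label{holder}
Let $\Ga$ be as in Theorem \ref{main}, let $H\in\C[\Ga]^{m\times m}$ be self-adjoint, and let $\mu_H$ be its spectral measure with respect to $\tau$. Then $\mu_H$ has finitely many atoms. Its continuous part, $\mu_H^c$, obeys $\mu_H^c(I)\le K|I|^\alpha$ for some $K,\alpha>0$ and all intervals $I$.
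\end{cor}
\begin{proof}
Again we may assume that $\Ga$ is a limit group. The atoms have integer masses $F_{H-E}(0)$, so there are at most $m$ of them. If the bound fails, there are a bounded real sequence $(E_\nu)$ and numbers $0<\rho_\nu\le(\nu+1)^{-\nu}$ with
\[
\mu_H^c([E_\nu-\rho_\nu,E_\nu+\rho_\nu])>\lambda_\nu:=\rho_\nu^{1/\nu}.
\]
Apply Corollary \ref{aap} to the sequence $H-E_\nu$, with this scale. We obtain a negligible $\rho'\ge\rho$ such that $\mu_H(I_\nu)$ differs negligibly from an integer, where $I_\nu:=[E_\nu-\rho'_\nu,E_\nu+\rho'_\nu]$. Since the atoms have integer masses, the same is true of $\mu_H^c(I_\nu)$. This last sequence tends to $0$ along $\omega$, because $\mu_H^c$ has no atoms. It is therefore negligible, which is a contradiction.
\end{proof}

In particular, consider a self-adjoint, finite-range operator on a discrete subset of the hyperbolic plane, both invariant under a cocompact Fuchsian group. Passing to a torsion-free subgroup of finite index, we see that its integrated density of states is a H\"older continuous function plus finitely many jumps.

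The regular Fuglede--Kadison determinant of a square matrix is $\det A:=\exp\tau(\log|A|)$, which is $0$ if $A$ has a kernel.

\begin{cor}\label{det}
Let $\Ga$ be as in Theorem \ref{main}. Then $\det$ is continuous on the space of $m\times m$ matrices over $\C[\Ga]$ that are supported in a given finite set.
\end{cor}
\begin{proof}
We may assume that $\Ga$ is a limit group. As $\eps\downarrow0$, the continuous functions $\exp\tau(\log(|A|+\eps))$ decrease to $\det A$. So $\det$ is upper semi-continuous, and hence continuous wherever it vanishes.

Suppose that $F_A(0)=0$. By (\ref{F1}) and integrality, $F_{A'}(0)=0$ for all $A'$ in a closed ball about $A$. Apply Theorem \ref{main} to this ball, decreasing $\alpha$ so that $\alpha<1$. Uniformly on the ball,
\[
0\le\tau(\log(|A'|+\eps))-\tau(\log|A'|)=\int_0^\infty\frac{\eps\,F_{A'}(\rho)}{\rho(\rho+\eps)}\,d\rho=O(\eps^\alpha).
\]
Hence $\det$ is continuous at $A$.
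\end{proof}

Finally, let $\mathscr D(\Ga)$ be the division closure of $\C[\Ga]$ in the algebra of operators affiliated to $\fM$. For a limit group this is a skew field \cite{JL}.

\begin{cor}
If $\Ga$ is a limit group, then $\mathscr D(\Ga)\subseteq\bigcup_{p>0}L^p(\fM,\tau)$.
\end{cor}
\begin{proof}
The division closure is contained in the rational closure. So each of its elements is an entry of $A^{-1}$, for some square matrix $A$ over $\C[\Ga]$ with no kernel. By Theorem \ref{main}, $\tau(|A^{-1}|^p)=\int\rho^{-p}\,dF_A(\rho)$ is finite for $0<p<\alpha$.
\end{proof}

\begin{remark}
The proofs of Theorem \ref{main} and Corollaries \ref{holder} and \ref{det} use only the asymptotic Atiyah property of a subgroup of finite index. By Theorem \ref{amalgam}, they also apply to every one-relator group $G_1*_{w=w'}G_2$, where $G_1,G_2$ are finitely generated free groups, $w,w'$ are non-trivial, and $w$ is not a proper power. The argument gives no explicit value of $\alpha$, and it leaves open whether the Novikov--Shubin invariants over surface groups are rational.
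\end{remark}

\section{Tool and computational resource disclosure}

This paper was written by an AI language model. No proof depends on a computer calculation.

\end{document}
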